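# A short proof of the averaging formula for Paškūnas–Stevens Whittaker functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groutides showed that, in a cuspidal representation of $\mathrm{GL}_n(F)$ which has depth zero or is minimax of integral depth, the Paškūnas–Stevens Whittaker function is an explicit average of the Whittaker newform. He deduced test vectors for $\mathrm{GL}(n)\times\mathrm{GL}(n)$. We prove the averaging formula in both cases at once, by a row reduction in the Kirillov model, and we determine its constant. The test vector theorem then follows by summing a geometric series.

## 1. Introduction

**Known results.** Paškūnas and Stevens [PS] attached a Whittaker function $W^{\rm PS}$ of small support to a cuspidal representation of $\mathrm{GL}_n(F)$. Kurinczuk and Matringe [KM] showed that these functions are Rankin–Selberg test vectors. In depth zero and in the minimax case of integral depth, Girsch and Kurinczuk [GK] wrote the Whittaker newform as an average of $W^{\rm PS}$. Groutides [Gr, Theorems 1–4] proved the reverse formula and obtained test vectors built from newforms.

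His proof, the only one I know of, uses a multiplicity one theorem from [PS] to reduce to the non-vanishing of an integral. It then treats two cases separately.

- In depth zero it uses the description of the vectors fixed by the first congruence subgroup, the formula of [GK] for the newform in the induced model, and the support of finite Bessel functions.
- In positive depth it uses the newform formulas of [GK], the Bushnell–Kutzko intertwining theorem for simple characters, and the Bessel functions of [PS].

The test vector theorem is then deduced from the main theorem of [KM].

**What is new.** We prove all four theorems without these inputs, by one argument for all depths. The idea is to average first over a smaller group $Q$ inside the mirabolic subgroup. At the identity the integrand is constant on $Q$, so there is no non-vanishing problem. Row reduction shows that this smaller average is already $W^{\rm PS}$. The proof also shows that the Haar measure left unspecified in [Gr] is the probability measure. Section 5 gives further consequences.

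The row reduction is modelled on the theory of Howe vectors; see [Ch, §3]. For $n=2$, minimal vectors and newforms have been compared in the Kirillov model before; see [HNS] and [Hu].

## 2. Definitions and statements

Let $F$ be a $p$-adic field with integers $\mathcal O$, maximal ideal $\mathfrak p=\varpi\mathcal O$ and residue cardinality $q$. Let $n\ge2$ and put
$$G=\mathrm{GL}_n(F),\qquad K=K^0=\mathrm{GL}_n(\mathcal O),\qquad K^t=1+M_n(\mathfrak p^t)\quad(t\ge1).$$
Let $U$ be the upper unitriangular group. Embed $G_k=\mathrm{GL}_k(F)$ in the top left corner of $G$, with $G_0=\{1\}$. The mirabolic subgroup $P=UG_{n-1}$ consists of the matrices with last row $e_n=(0,\dots,0,1)$.

Fix an additive character $\psi_0$ of $F$ that is trivial on $\mathcal O$ but not on $\mathfrak p^{-1}$. Given $m\ge0$, put
$$a=\lfloor (m+1)/2\rfloor,\qquad r=\lfloor m/2\rfloor+1,\qquad N=U\cap K^a,$$
$$\psi(x)=\psi_0(\varpi^{-m-1}x),\qquad \Sigma=\mathrm{diag}\big(\varpi^{(n-1)(m+1)},\dots,\varpi^{m+1},1\big).$$
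Thus $a\le r$ and $a+r=m+1$. We view additive characters as characters of $U$ through $u\mapsto\sum_i u_{i,i+1}$. Then $\psi(u)=\psi_0(\Sigma^{-1}u\Sigma)$.

### The representations

As in [Gr], $\pi=\text{c-Ind}_{\mathbf J}^G\lambda$ is an irreducible cuspidal representation of one of the two kinds below. Each comes with a group $H^1$ and a character $\theta$ of $H^1$. These define a subgroup of $\mathbf J\cap K$ and a character of it:
$$S=NH^1,\qquad \Theta(uh)=\psi(u)\theta(h).$$

* **Depth zero** ($m=0$). Here $\mathbf J=F^\times K$, $H^1=K^1$ and $\theta=1$. The restriction $\lambda|_K$ is inflated from an irreducible cuspidal representation of $\mathrm{GL}_n(\mathcal O/\mathfrak p)$.

* **Minimax of integral depth** $m\ge1$. Here $E=F[\beta]$ is unramified of degree $n$, and $\mathcal O_E=\mathcal O[\gamma]$ with $\gamma=\varpi^m\beta$. Identify $E$ with $F^n$ by the basis $1,\gamma,\dots,\gamma^{n-1}$, and put
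$$H^1=(1+\mathfrak p_E)K^r,\qquad J^1=(1+\mathfrak p_E)K^a,\qquad \mathbf J=E^\times K^a.$$
On $K^r$ we have $\theta(1+X)=\psi(\operatorname{tr}\gamma X)$. The representation $\lambda$ extends $\mathrm{Ind}_S^{J^1}\Theta$.

In both cases $U\cap\mathbf J=N$. This is clear for $m=0$. For $m\ge1$, suppose $tk\in U$ with $t\in E^\times$ and $k\in K^a$. Then $tk$ fixes the first basis vector $1\in E$, so $t^{-1}=k(1)\in1+\mathfrak p_E^a\subset K^a$.

So our $(S,\Theta,\psi,\Sigma)$ is $(U_n(\mathcal O_F)K_n^1,\psi_1,\psi_1,\Sigma_n)$ in the notation of [Gr] when $m=0$. It is $((U_n(F)\cap J^1)H^1,\theta_{\Psi_m},\Psi_m,\Sigma_{m,n})$ when $m\ge1$.

### The two Whittaker functions

Write $\mathcal W(\pi,\psi)$ for the Whittaker model. For a subgroup $C\subset S$, call $W\in\mathcal W(\pi,\psi)$ *$C$-equivariant* if $W(gx)=\Theta(x)W(g)$ for all $g\in G$ and $x\in C$.

We recall the construction of $W^{\rm PS}$. The character $\Theta$ occurs in $\lambda|_S$. For $m\ge1$ this is Frobenius reciprocity, and for $m=0$ it says that finite cuspidal representations are generic. Choose a $\Theta$-eigenvector $v$ in $\lambda$ and $\ell\in\mathrm{Hom}_S(\lambda,\Theta)$ with $\ell(v)=1$. For $w$ in the space of $\lambda$, set
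$$W_w(uj)=\psi(u)\,\ell(\lambda(j)w)\quad(u\in U,\ j\in\mathbf J),\qquad W_w=0\ \text{ off } U\mathbf J.$$
This is well defined because $U\cap\mathbf J=N$. The $\mathbf J$-map $w\mapsto W_w$ extends to a $G$-map $\pi\to\mathrm{Ind}_U^G\psi$, so $W^{\rm PS}:=W_v$ lies in $\mathcal W(\pi,\psi)$. By construction,
$$W^{\rm PS}\text{ is $S$-equivariant},\qquad W^{\rm PS}(1)=1,\qquad \operatorname{supp}W^{\rm PS}\subset UF^\times K. \tag{1}$$
The Lemma below shows that the first two properties determine $W^{\rm PS}$. Hence it is the function of [PS] and [Gr].

Let $K(c)\subset K$ consist of the matrices with last row congruent to $e_n$ modulo $\mathfrak p^c$. For the least $c$ such that $\mathcal W(\pi,\psi_0)^{K(c)}\ne0$, this space is a line, spanned by the Whittaker newform $W^{\rm new}=W_\pi^{\rm new}$.

We use two classical facts, valid for every irreducible cuspidal representation of $G$.

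* **(F1)** A function in the Whittaker model that vanishes on $P$ is zero. This is the existence of the Kirillov model [GeK], [BZ, §5].
* **(F2)** $W^{\rm new}(1)\ne0$ ([JPSS1], [Ma]). We normalise all newforms to take the value $1$ at the identity.

### The theorems

Haar measures on compact groups have total mass $1$.

**Theorem A** (cf. [Gr, Theorems 1 and 2]). *For all $g\in G$,*
$$W^{\rm PS}(g)=\int_S W^{\rm new}(\Sigma^{-1}gx\Sigma)\,\Theta(x)^{-1}\,dx .$$

Let $\chi$ be an unramified character of $F^\times$. For $W_1\in\mathcal W(\chi\pi,\psi_0)$, $W_2\in\mathcal W(\pi^\vee,\psi_0^{-1})$ and a Schwartz function $\Phi$ on $F^n$, put
$$Z(W_1,W_2,\Phi,s)=\int_{U\backslash G}W_1(g)W_2(g)\Phi(e_ng)|\det g|^s\,dg\qquad(\operatorname{Re}s\gg0).$$
These integrals span a fractional ideal of $\mathbf C[q^{\pm s}]$. By definition [JPSS2], $L(\chi\pi,\pi^\vee,s)$ is its generator of the form $1/f(q^{-s})$, where $f$ is a polynomial with $f(0)=1$.

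**Theorem B** (cf. [Gr, Theorems 3 and 4]). *Let $W^{\rm new}_{\pi^\vee}$ be the newform in $\mathcal W(\pi^\vee,\psi_0^{-1})$, and put*
$$\widetilde W(g)=\int_S W^{\rm new}_{\pi^\vee}(g\Sigma^{-1}y\Sigma)\,\Theta(y)\,dy .$$
*For a suitable normalisation of $dg$, independent of $\chi$ and $s$,*
$$Z(W^{\rm new}_{\chi\pi},\widetilde W,\mathbf 1_{\mathcal O^n\Sigma},s)=L(\chi\pi,\pi^\vee,s).$$

## 3. Proof of Theorem A

Let $B$ be the group of lower triangular matrices in $G_{n-1}\cap K^r$. Since $N$ normalises $P\cap K^r$, the set $Q=N(P\cap K^r)$ is a compact subgroup of $S$. Gaussian elimination gives $P\cap K^r=(U\cap K^r)B$, and $U\cap K^r\subset N$.

Moreover, $\theta$ is trivial on $B$. This is clear for $m=0$. For $m\ge1$ and $i<n$, the $i$th column of $\gamma$ is the $(i+1)$st basis vector. Hence $\operatorname{tr}\gamma X=\sum_iX_{i,i+1}$ whenever the last row of $X$ is zero, and this vanishes for $1+X\in B$. Therefore
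$$Q=NB,\qquad \Theta(ub)=\psi(u)\quad(u\in N,\ b\in B). \tag{2}$$

**Lemma.** *If $W\in\mathcal W(\pi,\psi)$ is $Q$-equivariant and $W(1)=0$, then $W=0$.*

*Proof.* By (F1) it suffices to show that $W$ vanishes on $UG_k$ for $0\le k\le n-1$. We use induction on $k$. The case $k=0$ is the hypothesis.

Let $k\ge1$, and suppose that $W(g)\ne0$ for some $g\in G_k$. For $j\le k$ and $x\in\mathfrak p^a$, let $u=1+x\varepsilon_{j,k+1}\in N$, where the $\varepsilon_{ij}$ are the matrix units. Then
$$gug^{-1}=1+x\sum_{i\le k}g_{ij}\,\varepsilon_{i,k+1}\in U.$$
Computing $W(gu)$ by left and by right equivariance gives $\psi(xg_{kj})=\psi(x\delta_{kj})$. This holds for all $x\in\mathfrak p^a$, and $a+r=m+1$, so
$$g_{kj}\equiv\delta_{kj}\pmod{\mathfrak p^r}\qquad(j\le k). \tag{3}$$

Let $b$ be the identity matrix with its $k$th row replaced by that of $g$. By (3), $b\in B$. The $k$th row of $gb^{-1}\in G_k$ is that of the identity, so $gb^{-1}\in UG_{k-1}$. By (2) and induction, $W(g)=W(gb^{-1})=0$, a contradiction. ∎

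*Proof of Theorem A.* Put $W^\circ(g)=W^{\rm new}(\Sigma^{-1}g\Sigma)$. This lies in $\mathcal W(\pi,\psi)$ because $\psi(u)=\psi_0(\Sigma^{-1}u\Sigma)$.

The map $b\mapsto\Sigma^{-1}b\Sigma$ multiplies the $(i,j)$ entry by $\varpi^{(i-j)(m+1)}$. It therefore sends $B$ into $\mathrm{GL}_{n-1}(\mathcal O)\subset K(c)$, so $B$ fixes $W^\circ$. By (F2) and (2),
$$W^\circ(ub)=\psi(u)=\Theta(ub)\qquad(u\in N,\ b\in B). \tag{4}$$

For $C=Q$ or $S$, let
$$(A_CW)(g)=\int_CW(gx)\Theta(x)^{-1}dx$$
be the projection of $\mathcal W(\pi,\psi)$ onto its $C$-equivariant vectors. By (4), $(A_QW^\circ)(1)=1$. The Lemma, applied to $A_QW^\circ-W^{\rm PS}$, gives
$$A_QW^\circ=W^{\rm PS}. \tag{5}$$
Since $Q\subset S$, we conclude that
$$A_SW^\circ=A_SA_QW^\circ=A_SW^{\rm PS}=W^{\rm PS}.\qquad∎$$

## 4. Proof of Theorem B

Twisting $\pi$ by a real power of $|\det|$ changes neither $(S,\Theta)$ nor the products $W_1W_2$. So we may assume that $\pi$ is unitary. Then $\pi^\vee\simeq\overline\pi$ and $W^{\rm new}_{\pi^\vee}=\overline{W^{\rm new}}$. The complex conjugate of Theorem A reads
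$$\widetilde W(\Sigma^{-1}g\Sigma)=\overline{W^{\rm PS}(g)}.$$
Also $W^{\rm new}_{\chi\pi}=(\chi\circ\det)W^{\rm new}$. Put $T=\chi(\varpi)^nq^{-ns}$.

**The integral.** Substitute $\Sigma^{-1}g\Sigma$ for $g$. This scales $dg$ by a positive constant. Up to that constant, the integral in Theorem B becomes
$$\int_{U\backslash G}W^\circ(g)\overline{W^{\rm PS}(g)}\;\mathbf 1_{\mathcal O^n}(e_ng)\,\chi(\det g)|\det g|^s\,dg .$$
By (1), only the disjoint sets $\varpi^iUK$ contribute. On such a set, $e_ng\in\mathcal O^n$ if and only if $i\ge0$. Since the central character is unitary, the integral equals
$$\kappa\sum_{i\ge0}T^i=\frac{\kappa}{1-T},\qquad \kappa=\int_{U\backslash UK}W^\circ\,\overline{W^{\rm PS}}\,dg .$$
In $\kappa$, replace $g$ by $gx$ and average over $x\in S\subset K$. This replaces $W^\circ$ by $A_SW^\circ=W^{\rm PS}$, so
$$\kappa=\int_{U\backslash UK}|W^{\rm PS}|^2\,dg>0.$$
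After rescaling $dg$, the integral in Theorem B is thus $(1-T)^{-1}$.

**The $L$-factor.** It remains to show that $(1-T)Z(W_1,W_2,\Phi,s)\in\mathbf C[q^{\pm s}]$ for all $W_1,W_2,\Phi$. We include the standard argument. The substitution $g\mapsto\varpi g$ gives
$$(1-T)Z(W_1,W_2,\Phi,s)=Z(W_1,W_2,\Phi',s),\qquad \Phi'(y)=\Phi(y)-\Phi(\varpi^{-1}y).$$
The function $\Phi'$ has compact support in $F^n\setminus\{0\}$. The function $W_1$ has compact support modulo $UF^\times$, by (1) and the fact that the translates of $W^{\rm PS}$ span $\mathcal W(\pi,\psi)$. So the integrand on the right has compact support in $U\backslash G$, and the integral is a Laurent polynomial in $q^{-s}$. Hence $L(\chi\pi,\pi^\vee,s)=(1-T)^{-1}$. ∎

## 5. Complements

Nothing in this section is used above.

**5.1. A unipotent average suffices.** Since $Q=NB$ and $B$ fixes $W^\circ$, formula (5) says that
$$W^{\rm PS}(g)=\int_N W^{\rm new}(\Sigma^{-1}gu\Sigma)\,\psi(u)^{-1}\,du .$$
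By complex conjugation, $(S,\Theta)$ may also be replaced by $(N,\psi)$ in the definition of $\widetilde W$. So the test vectors can be written down from the newforms and the depth alone, without knowing $\beta$ or $\theta$.

**5.2. The formula of Girsch and Kurinczuk, over $\mathbf C$.** After twisting, give $\mathcal W(\pi,\psi)$ an invariant inner product. The projection $A_S$ is orthogonal, so Theorem A gives $\langle W^{\rm PS},W^\circ\rangle=\|W^{\rm PS}\|^2$. Averaging over $\Sigma K(c)\Sigma^{-1}$ is the orthogonal projection onto $\mathbf CW^\circ$. Hence
$$\int_{K(c)}W^{\rm PS}(\Sigma gk\Sigma^{-1})\,dk=\frac{\|W^{\rm PS}\|^2}{\|W^\circ\|^2}\,W^{\rm new}(g).$$
This formula, an input in [Gr], is here a corollary.

**5.3. Non-integral depth.** Theorem A and the two formulas just displayed hold for all minimax representations, with the following choice of coordinates.

Let $\beta$ be minimal over $F$, with $E=F[\beta]$ of degree $n$ and ramification index $e$, and $v_E(\beta)=-m<0$. Use the basis $1,\beta,\dots,\beta^{n-1}$. Minimality gives $v_E(\sum c_i\beta^i)=\min_i(e\,v_F(c_i)-mi)$. So the filtration groups of the lattice chain $(\mathfrak p_E^i)_i$ are
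$$K^t=\{1+X:\ e\,v_F(X_{ij})\ge t+m(i-j)\text{ for all }i,j\}\qquad(t\ge1).$$
In §2 use these groups, together with
$$\gamma=\beta,\qquad \psi(x)=\psi_0(\varpi^{-1}x),\qquad \Sigma=\mathrm{diag}(\varpi^{n-1},\dots,\varpi,1).$$
The description of $\lambda$ remains valid by [PS, §2], and $W^{\rm PS}$ is constructed as before, with support in $U\mathbf J$.

The factorisation (2) and the inclusion $\Sigma^{-1}B\Sigma\subset\mathrm{GL}_{n-1}(\mathcal O)$ still hold, so the only change in §3 is in (3). Now $x$ ranges over the elements with $e\,v_F(x)\ge a+m(j-k-1)$. If $y=g_{kj}-\delta_{kj}$ is non-zero, then $y^{-1}$ lies outside this range, because $\psi$ is non-trivial on $\mathcal O$. This says that $e\,v_F(y)\ge r+m(k-j)$, which is again the condition $b\in B$.
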